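\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

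\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{frontmatter}

\title{Finite sections of convolution type operators:\\ an approach by weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mascarenhas, Santos and
Seidel that a finite section sequence of convolution type operators on $L^p(\Rb)$,
$1<p<\infty$, is stable if and only if all of its snapshots are invertible. The proof
examines weak limits of approximate null vectors and rests on one commutator estimate.
It needs no ideals of sequences, lifting theorem, local principle or theory of
quasi-banded operators. All coefficients in $[\PC,\SO,L^\infty_0]$ and all symbols in
$[\PC,\SO,\BUC]_p$ are allowed, which removes a restriction in the original result.
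The same argument gives the formulas for approximation numbers and indices, and it
covers the flip.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X=L^p(\Rb)$ with $1<p<\infty$, and let $\Lc(X)$ be the algebra of bounded linear
operators on $X$. Put $P_n:=\chi_{[-n,n]}I$ and $Q_n:=I-P_n$. For $A\in\Lc(X)$, the
finite section method replaces the equation $Au=v$ by the truncated equations
\begin{equation}\label{EFSM}
P_nAP_nu_n=P_nv,\qquad u_n\in\im P_n.
\end{equation}
The method \emph{applies} to $A$ if, from some $n_0$ on, these are uniquely solvable
for all $v\in X$, and the $u_n$ converge to a solution of $Au=v$. This is decided by
the stability of the operators $A_n=P_nAP_n+Q_n$. A sequence $\{A_n\}$ is
\emph{stable} if the $A_n$ are invertible for large $n$ and
$\limsup\|A_n^{-1}\|<\infty$.

For operators built from multiplications and convolutions with discontinuous data,
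stability is usually studied with Banach algebra techniques. In this way Mascarenhas,
Santos and Seidel \cite{MSS} obtained a criterion for an algebra $\Ac_1$ of sequences
in which piecewise continuous, slowly oscillating and almost periodic symbols occur
together. It is stated in terms of \emph{snapshots}, the limits of shifted or rescaled
copies of the $A_n$ along subsequences. Our aim is an elementary proof of their
criterion.

\begin{thm}\label{TMain}
A sequence in the finite section algebra $\Fc_\Ac$ is stable if and only if all of its
snapshots are invertible. In particular, if $A\in\Lc(X)$ and $\Ab=\{P_nAP_n+Q_n\}$
belongs to $\Ac$, then the finite section method applies to $A$ exactly when all
snapshots of $\Ab$ are invertible.
\end{thm}

The algebras $\Ac$ and $\Fc_\Ac$ are defined in Section~\ref{SFSM}. Since
$\Ac\supset\Ac_1$, the statement contains \cite[Theorem~1]{MSS}.

The idea is as follows. Suppose that the snapshots are invertible, but $A_nu_n\to0$
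for some unit vectors $u_n$. Weak limits of the rescaled copies of $u_n$ lie in kernels
of snapshots, so they are zero. On such vectors a convolution asymptotically commutes
with smooth cut-off functions of width $n$, even if its symbol has jumps. We can
therefore cut $u_n$ into three pieces, located around $-n$, $0$ and $n$. On each piece
$A_n$ acts like a single invertible snapshot. So all three pieces tend to zero, which
is impossible.

Section~\ref{SBasic} introduces the function classes, proves two elementary lemmas and
discusses earlier work. Theorem~\ref{TMain} is proved in
Sections~\ref{SAbs}--\ref{SMain}. Sections~\ref{SAppr} and~\ref{SFlip}, which are not
needed for it, derive the other versions of the main result of \cite{MSS}: the formulas
for approximation numbers and indices, and the extension to the flip. The last section
compares the two proofs.

\section{Some basic notions}\label{SBasic}

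\subsection{Function algebras}

All functions in this subsection belong to $L^\infty(\Rb)$, and $\osc(f,\Delta)$ is the
diameter of the essential range of $f$ on $\Delta$. Let
$\dot\Rb=\Rb\cup\{\infty\}$ and $\lambda\in\dot\Rb$. A function $f$ that is continuous
on $\dot\Rb\setminus\{\lambda\}$ belongs to $\PC^\lambda$ if it has one-sided limits at
$\lambda$. It belongs to $\SO^\lambda$ if, for each $\tau\in(0,1)$ and with
$\Delta_x:=[-x,-\tau x]\cup[\tau x,x]$,
\[
\lim_{x\to+0}\osc(f,\lambda+\Delta_x)=0\quad(\lambda\in\Rb),\qquad
\lim_{x\to+\infty}\osc(f,\Delta_x)=0\quad(\lambda=\infty).
\]
The closed algebras generated by all $\PC^\lambda$ and by all $\SO^\lambda$ are $\PC$
and $\SO$. Further, $L^\infty_0$ consists of the functions with limit zero at
$\pm\infty$, and $\BUC$ of the uniformly continuous ones. Note that $\BUC$ contains
$\PC^\infty$, $\SO^\infty$ and the almost periodic functions. Square brackets denote the
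closed subalgebra of $L^\infty(\Rb)$ generated by the listed classes. We use these
algebras only through the following lemma.

\begin{lem}\label{LOsc}
\begin{enumerate}
\item[(a)] If $a\in[\PC,\SO,L^\infty_0]$, then $\osc(a,\pm[x,2x])\to0$ as $x\to+\infty$.
\item[(b)] If $b\in[\PC,\SO,\BUC]$ and $\epsilon>0$, then there are $\delta>0$ and a
finite nonempty set $\Lambda\subset\Rb$ such that
\[
\osc(b,\Delta)\le\epsilon\quad\text{for all intervals $\Delta$ with }
0<|\Delta|\le\min\{\delta,\dist(\Delta,\Lambda)\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The oscillation is a seminorm with $\osc f\le2\|f\|_\infty$ and
$\osc(fg)\le\|f\|_\infty\osc g+\|g\|_\infty\osc f$. Hence each of the two properties
defines a closed subalgebra of $L^\infty(\Rb)$, and it suffices to consider generators.
For these (a) is clear, and so is (b) if $b\in\BUC$.

Let $b\in\PC^\lambda\cup\SO^\lambda$ with $\lambda\in\Rb$, and take
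$\Lambda=\{\lambda\}$. An interval with $|\Delta|\le d:=\dist(\Delta,\Lambda)$ lies in
one of the sets $\lambda\pm[d,2d]$. So $\osc(b,\Delta)\le\epsilon$ if $d$ is less than
some $d_0>0$. On $\{\xi:|\xi-\lambda|\ge d_0\}$ the function $b$ is uniformly
continuous, which provides $\delta$.
\end{proof}

For each such $b$ we fix sets $\Lambda$ for $\epsilon=1,\frac12,\frac13,\dots$ and
denote their union by $D_b$. This set is countable.

\subsection{Multiplier algebras}

Let $(Fu)(\xi)=\int u(x)e^{\ii x\xi}dx$ and $W^0(b):=F^{-1}bF$. The algebra $M^p$
consists of those $b\in L^\infty(\Rb)$ for which $W^0(b)$ extends from $L^2\cap L^p$ to
a bounded operator on $L^p$, and $\|b\|_{M^p}$ is the norm of this operator. By
M.~Riesz's theorem, $M^p$ contains the characteristic functions $\chi_\pm$ of the two
half-axes. For $p\ne2$ let $M^{<p>}$ be the set of all $b$ that belong to $M^r$ for all
$r$ in some neighborhood of $p$, and let $M^{<2>}:=L^\infty(\Rb)$. As in \cite{MSS},
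$[\,\cdot\,]_p$ is the closure of $[\,\cdot\,]\cap M^{<p>}$ in $M^p$.

For $b\in M^{<p>}$ we can choose $r\in(1,\infty)$ and $\theta\in(0,1]$ with $b\in M^r$
and $1/p=\theta/2+(1-\theta)/r$. For $p=2$ we take $r=2$ and $\theta=1$. H\"older's
inequality and the Riesz--Thorin theorem then give, for functions $u$ and operators $B$,
\begin{equation}\label{EInt}
\|u\|_p\le\|u\|_2^\theta\|u\|_r^{1-\theta},\qquad
\|B\|_{\Lc(L^p)}\le\|B\|_{\Lc(L^2)}^\theta\|B\|_{\Lc(L^r)}^{1-\theta}.
\end{equation}

We need three families of invertible isometries of $X$:
\[
(V_su)(x)=u(x-s),\qquad (U_tu)(x)=e^{\ii tx}u(x),\qquad (Z_nu)(x)=n^{-1/p}u(x/n).
\]
The shifts $V_s$ commute with $W^0(b)$, and
\begin{equation}\label{EConj}
U_tW^0(b)U_{-t}=W^0(b(\cdot+t)),\qquad Z_n^{-1}W^0(b)Z_n=W^0(b(\cdot/n)).
\end{equation}

The next lemma cuts out a neighborhood of a finite set by a multiplier whose norm does
not depend on the number of points. It is the classical construction of local units, see
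\cite[Section~2.6]{Rudin}.

\begin{lem}\label{LUnit}
Let $\Lambda$ be a finite nonempty subset of an additive group $D\subset\Rb$, let
$\rho>0$, and put $\psi:=(2\rho)^{-1}\chi_{[-2\rho,2\rho]}*\chi_{[-\rho,\rho]}$. There
are numbers $c_t$, $t\in D$, only finitely many of them nonzero, such that for large $n$
the functions
\[
e_n(\xi):=\sum_{t\in D}c_t\,\psi(n(\xi-t))
\]
satisfy $0\le e_n\le1$, $e_n=1$ on $\Lambda+[-\rho/n,\rho/n]$, and $\|e_n\|_{M^r}\le2$
for all $r$.
\end{lem}

\begin{proof}
The $k$-fold sum $\Lambda+\dots+\Lambda$ has at most $(k+1)^{\#\Lambda}$ elements, so
its size cannot double at every step. Thus one of these sums, say $\Gamma$, satisfies
$\#(\Lambda+\Gamma)\le2\,\#\Gamma$. Put
\[
G:=\Gamma+[-\rho/n,\rho/n],\qquad G':=\Lambda+\Gamma+[-2\rho/n,2\rho/n].
\]
For large $n$ the intervals forming each set are disjoint. Then $|G'|\le4|G|$, and
\[
e_n(\xi):=\frac{|(\xi+G)\cap G'|}{|G|}=\frac{(\chi_{G'}*\chi_{-G})(\xi)}{|G|}
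=\frac1{\#\Gamma}\sum_{\gamma'\in\Lambda+\Gamma}\ \sum_{\gamma\in\Gamma}
\psi(n(\xi-\gamma'+\gamma))
\]
has the required form and values. By the Cauchy--Schwarz inequality and Plancherel's
theorem, $\|e_n\|_{M^r}\le\|F^{-1}e_n\|_1\le(|G'|/|G|)^{1/2}\le2$.
\end{proof}

\subsection{The finite section method and earlier work}\label{SFSM}

The bounded sequences $\Ab=\{A_n\}\subset\Lc(X)$ form a Banach algebra with the norm
$\sup_n\|A_n\|$. Let $\Kc(X,\Pc)$ be the set of all $K\in\Lc(X)$ with
$\|KQ_n\|+\|Q_nK\|\to0$. We denote by $\Ac$ the closed algebra generated by
\begin{equation}\label{EGen}
\begin{gathered}
\{aI\},\quad\{W^0(b)\},\quad\{K\},\quad\{P_n\},\\
a\in[\PC,\SO,L_0^\infty],\qquad b\in[\PC,\SO,\BUC]_p,\qquad K\in\Kc(X,\Pc).
\end{gathered}
\end{equation}
The \emph{finite section algebra} $\Fc_\Ac$ consists of those $\Ab\in\Ac$ for which
\begin{equation}\label{EMu}
A_n=P_nA_nP_n+\mu Q_n\quad\text{with some $\mu\in\Cb$ independent of $n$.}
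\end{equation}
It is a closed algebra and contains $\{P_nB_nP_n+Q_n\}$ for all $\{B_n\}\in\Ac$. The
subalgebra $\Ac_1$ treated in \cite{MSS} arises when the symbols in \eqref{EGen} are
restricted to the union of the classes $[\PC^\lambda,\SO,\BUC]_p$, $\lambda\in\Rb$.
Whether $\Ac_1=\Ac$ is left open there.

The classical theory of finite sections of convolutions is presented by Gohberg and
Feldman \cite{GF}. Kozak \cite{Kozak} brought in Banach algebras and localization, and
Silbermann \cite{Si} added the lifting of an ideal of sequences. On $L^p(\Rb)$ this
scheme was carried out for piecewise continuous data in \cite{RSS} and with slowly
oscillating symbols in \cite{KMS}. The paper \cite{MSS} combines it with the Fredholm
theory of sequences from \cite{SeSi} and the quasi-banded operators from \cite{MSS14}.
We know of no other proof of its main theorem. Among later works, \cite{EZ} uses lifting
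and localization for a related problem in Hilbert space, and \cite{LS} uses limit
operators for band-dominated operators, a class that excludes symbols with jumps.

Several of our ingredients are borrowed. From \cite{MSS} and its predecessors we take
the snapshots, rich sequences, inflated cut-off functions, the interpolation between
$L^2$ and $L^r$, and the pairing of directions for the flip. The insight that the
rescaled snapshots account for commutators, while the shifted ones describe the local
action, is also from \cite{MSS}. Testing commutators on exponentials is familiar from
band-dominated operators \cite[Theorem~2.1.6]{RRS}. Proving stability by a compactness
argument for approximate null vectors is the method of regular operator approximation
\cite{AT}, and weak convergence relative to a family of isometries is the basic notion
of concentration analysis \cite{ST}. Our contribution is to combine these through
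Lemma~\ref{LComm} and Proposition~\ref{PWin}.

\section{Setting up the framework of weak limits}

We first reduce the stability criterion to a property of approximate null vectors. Then
we compute the snapshots of the generators \eqref{EGen} and verify that property.

\subsection{Rich and tight sequences}\label{SAbs}

In this subsection $X$ and $X^t$, $t\in T$, are arbitrary infinite dimensional separable
reflexive Banach spaces. Suppose that operators $E_n^t:X^t\to X$ and $R_n^t:X\to X^t$
are given with
\begin{enumerate}
\item[(I)] $\|E_n^t\|,\|R_n^t\|\le\kappa_t<\infty$, \ $E_n^tR_n^t=I$, \ and
$R_n^tE_n^t\to I$ $*$-strongly.
\end{enumerate}
Here $*$-strong convergence means strong convergence of the operators and of their
adjoints. Except in Section~\ref{SFlip}, $E_n^t$ will be an invertible isometry and
$R_n^t$ its inverse.

We describe subsequences by infinite sets $h\subset\Nb$. A bounded sequence
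$\Ab=\{A_n\}$ is \emph{structured along $h$}, written $h\in\Hb_\Ab$, if the $*$-strong
limits
\[
\Ss^t(\Ab_h):=\lim_{n\in h}R_n^tA_nE_n^t,\qquad t\in T,
\]
exist. These operators, for all $t\in T$ and $h\in\Hb_\Ab$, are the \emph{snapshots} of
$\Ab$. The sequence is \emph{rich} if every infinite subset of $\Nb$ contains a member
of $\Hb_\Ab$.

By (I), the sequences structured along $h$ form a closed algebra, on which the $\Ss^t$
are bounded homomorphisms. For $\Ab^*:=\{A_n^*\}$ we use $(R_n^t)^*$ and $(E_n^t)^*$ in
place of $E_n^t$ and $R_n^t$, so that its snapshots are the adjoints of those of $\Ab$.
Since $R_n^tA_nu_n=(R_n^tA_nE_n^t)R_n^tu_n$, we have along $h\in\Hb_\Ab$
\begin{equation}\label{EWeak}
R_n^tu_n\wto v\quad\Longrightarrow\quad R_n^tA_nu_n\wto\Ss^t(\Ab_h)v,
\end{equation}
where $\wto$ denotes weak convergence.

\begin{defn}\label{DTight}
A sequence $\Ab$ is \emph{tight} if there is a countable set $T_0\subset T$ with the
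following property. If $h\in\Hb_\Ab$ and all $\Ss^t(\Ab_h)$ are Fredholm, then there are
no unit vectors $u_n$, $n\in h$, with
\begin{equation}\label{ESing}
\|A_nu_n\|\to0\qquad\text{and}\qquad R_n^tu_n\wto0\quad\text{for all }t\in T_0.
\end{equation}
\end{defn}

\begin{prop}\label{PStab}
Let $\Ab$ be rich, and let $\Ab$ and $\Ab^*$ be tight. Then $\Ab$ is stable if and only
if all of its snapshots are invertible.
\end{prop}

\begin{proof}
Stability means that, for some $\nu>0$ and all large $n$, both $A_n$ and $A_n^*$ are
bounded below by $\nu$. Condition (I) gives
\begin{equation}\label{ETwo}
\|R_n^tE_n^tv\|\le\kappa_t\|E_n^tv\|,\qquad
\|A_nE_n^tv\|\le\kappa_t\|R_n^tA_nE_n^tv\|.
\end{equation}
If $\Ab$ is stable, it follows that $\Ss^t(\Ab_h)$ is bounded below by $\nu/\kappa_t^2$.
The same holds for its adjoint, so it is invertible.

Conversely, let all snapshots be invertible, and suppose that $\|A_nu_n\|\to0$ for unit
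vectors $u_n$, $n\in h$. By richness we may assume $h\in\Hb_\Ab$. By \eqref{EWeak},
every weak limit of a subsequence of $(R_n^tu_n)$ lies in $\ker\Ss^t(\Ab_h)=\{0\}$. By
reflexivity $R_n^tu_n\wto0$ for all $t$, which contradicts tightness. The same argument
applies to $\Ab^*$.
\end{proof}

\subsection{The snapshots of convolution type sequences}\label{SSnap}

We return to $X=L^p(\Rb)$. Let $T:=\{-,c,+\}\cup\Rb$, $X^t:=X$ and
\[
E_n^c:=I,\qquad E_n^\pm:=V_{\pm n},\qquad E_n^t:=U_{-t}Z_n\quad(t\in\Rb),\qquad
R_n^t:=(E_n^t)^{-1}.
\]
In \cite{MSS} the snapshots $\Ss^c$, $\Ss^\pm$ and $\Ss^t$, $t\in\Rb$, are called
$\mathsf W^c$, $\mathsf W^\pm$ and $\mathsf H^t$ (see also Remark~\ref{RP}).

We identify $X^*$ with $L^q(\Rb)$, $1/p+1/q=1$, by $\langle u,v\rangle=\int u\bar v$.
Then $(aI)^*=\bar aI$, $W^0(b)^*=W^0(\bar b)$, and $(R_n^t)^*$ is the operator $E_n^t$
of the space $L^q$. Taking adjoints thus maps $\Ac$ and $\Fc_\Ac$ to the corresponding
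algebras over $L^q$, and whatever we prove for all $p$ holds for adjoint sequences too.

Fix $\Ab\in\Ac$. There is a countable set $\Gc$ of generators \eqref{EGen}, with all
symbols $b$ in $[\PC,\SO,\BUC]\cap M^{<p>}$, such that $\Ab$ lies in the closed algebra
$\Ac_\Gc$ generated by $\Gc$. Let $D\subset\Rb$ be the countable additive group
generated by the sets $D_b$ of these symbols. Call $h$ \emph{admissible} if, for all $a$
and $b$ occurring in $\Gc$ and all $t\in\Rb$, there are constants $a_\pm$, $b^t_\pm$ such
that along $h$
\begin{equation}\label{EAdm}
a(nx)\to a_\pm,\qquad b(t+x/n)\to b_\pm^t
\end{equation}
in the $L^\infty$-norm on every compact subset of $\{x:\pm x>0\}$.

\begin{prop}\label{PRich}
Every infinite subset of $\Nb$ contains an admissible set. Along an admissible set all
sequences in $\Ac_\Gc$ are structured, and the generators have these snapshots:
\[
\begin{array}{c|ccc}
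 &\Ss^c&\Ss^\pm&\Ss^t\ (t\in\Rb)\\ \hline
\{aI\}&aI&a_\pm I&(a_-\chi_-+a_+\chi_+)I\\
\{W^0(b)\}&W^0(b)&W^0(b)&W^0(b^t_-\chi_-+b^t_+\chi_+)\\
\{K\}&K&0&0\\
\{P_n\}&I&\chi_\mp I&P_1
\end{array}
\]
In particular, $\Ab$ is rich.
\end{prop}

\begin{proof}
By Lemma~\ref{LOsc}, the oscillations of $a(n\,\cdot)$ and $b(t+\cdot/n)$ tend to zero
on each interval $\pm[x,2x]$, $x>0$. By covering with overlapping intervals, they do so
on each compact interval not containing $0$. So \eqref{EAdm} holds as soon as the mean
values of these functions over $\pm[1,2]$ converge. For $b(t+\cdot/n)$ with $t\notin D$
this is automatic, since then $\osc(b,[t-\eta,t+\eta])\to0$ as $\eta\to0$. Only countably
many bounded sequences of mean values remain, and a diagonal argument gives the first
claim.

It now suffices to check the table for strong limits, since the adjoint generators are
of the same kind. The last row is immediate. The row of $\{K\}$ follows from
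$\|KQ_m\|\to0$ and the fact that $P_mE_n^t\to0$ strongly for fixed $m$ and $t\ne c$.
The row of $\{aI\}$ follows from \eqref{EAdm}, because $R_n^\pm aE_n^\pm=a(\cdot\pm n)I$
and $R_n^taE_n^t=a(n\,\cdot)I$ for $t\in\Rb$.

The first two entries for $W^0(b)$ express shift invariance. For the third,
\eqref{EConj} gives $R_n^tW^0(b)E_n^t=W^0(b(t+\cdot/n))$. The functions
$d_n:=b(t+\cdot/n)-b_-^t\chi_--b_+^t\chi_+$ are bounded in $L^\infty$ and in $M^r$ and
tend to zero almost everywhere. For $u\in L^2\cap L^r$, the functions $W^0(d_n)u$
therefore tend to zero in $L^2$ and are bounded in $L^r$. By \eqref{EInt} they tend to
zero in $L^p$, and such $u$ are dense.
\end{proof}

\subsection{Stability of the finite sections}\label{SMain}

Keep $\Gc$ and $D$, let $h$ be admissible, and take all limits along $h$. We work on the
space
\[
\Nc:=\{(u_n)_{n\in h}\text{ bounded in }X:\ R_n^tu_n\wto0\text{ for all }t\in D\}.
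\]
By \eqref{EWeak} it is invariant under $\Ac_\Gc$: if $(u_n)\in\Nc$ and
$\{B_n\}\in\Ac_\Gc$, then $(B_nu_n)\in\Nc$. For a function $\varphi$ write
$\varphi_n(x):=\varphi(x/n)$.

\begin{lem}\label{LComm}
Let $\{W^0(b)\}\in\Gc$ and $\varphi\in C_c^\infty(\Rb)$. Then the commutators
$C_n:=\varphi_nW^0(b)-W^0(b)\varphi_nI$ satisfy $\|C_nu_n\|\to0$ for every
$(u_n)\in\Nc$.
\end{lem}

\begin{proof}
Write $\varphi(x)=\int g(s)e^{\ii sx}ds$ with $g\in L^1(\Rb)$, and let $\epsilon>0$.
Choose $\rho>0$ with $\int_{|s|>\rho/2}|g|\le\epsilon$, then $\delta$ and
$\Lambda\subset D$ by Lemma~\ref{LOsc}(b), and then $e_n$ by Lemma~\ref{LUnit}. We split
\[
C_n=C_nW^0(1-e_n)+C_nW^0(e_n).
\]

\emph{The first term has small norm.} Since $\varphi_nI=\int g(s)U_{s/n}\,ds$, formula
\eqref{EConj} gives, for $u\in L^2$,
\[
C_nW^0(1-e_n)u=\int g(s)\,U_{s/n}W^0\bigl((b-b(\cdot-s/n))(1-e_n)\bigr)u\,ds.
\]
Let $n$ be large and $|s|\le\rho/2$. If $e_n(\xi)\ne1$, then
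$\dist(\xi,\Lambda)>\rho/n$. The interval between $\xi$ and $\xi-s/n$ then has length at
most $\rho/(2n)<\delta$ and distance more than $\rho/(2n)$ from $\Lambda$. Hence
$|b(\xi)-b(\xi-s/n)|\le\epsilon$ for almost all such $\xi$. It follows that
$C_nW^0(1-e_n)$ has norm at most $(\|g\|_1+2\|b\|_\infty)\epsilon$ on $L^2$. On $L^r$ its
norm is at most $6\|\varphi\|_\infty\|b\|_{M^r}$. By \eqref{EInt} its norm on $L^p$ is at
most $C\epsilon^\theta$, where $C$ depends only on $p$, $\varphi$ and $b$.

\emph{The second term tends to zero on $\Nc$.} The operator $\varphi W^0(\psi)$ is
compact on $L^p$. Indeed, $F^{-1}\psi\in L^q$, so $w_n\wto0$ implies that
$(F^{-1}\psi)*w_n\to0$ pointwise and boundedly, and dominated convergence applies. By
\eqref{EConj},
\[
\varphi_nW^0(e_n)=\sum_{t\in D}c_t\,E_n^t\,\varphi W^0(\psi)\,R_n^t .
\]
This sum is finite, so $\|\varphi_nW^0(e_n)v_n\|\to0$ for all $(v_n)\in\Nc$. Taking
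$v_n=W^0(b)u_n$ and $v_n=u_n$ we obtain
\[
C_nW^0(e_n)u_n=\varphi_nW^0(e_n)W^0(b)u_n-W^0(b)\varphi_nW^0(e_n)u_n\to0.
\]
Altogether $\limsup\|C_nu_n\|\le C\epsilon^\theta\sup\|u_n\|$ for every $\epsilon>0$.
\end{proof}

From now on, fix an even function $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$
and $\varphi=1$ on $[-\frac12,\frac12]$. The operators
\[
L_n^t:=\varphi_nR_n^t,\qquad t\in\{-,c,+\},
\]
cut out the three pieces mentioned in the introduction. Indeed,
$L_n^t=R_n^t\varphi_n^tI$ with $\varphi^c:=\varphi$ and
$\varphi^\pm:=\varphi(\cdot\mp1)$. At every point of $[-1,1]$ one of these three
functions equals $1$, so
\begin{equation}\label{ECover}
\|P_nu\|\le\|L_n^-u\|+\|L_n^cu\|+\|L_n^+u\|.
\end{equation}

\begin{prop}\label{PWin}
For all $\Bb=\{B_n\}\in\Ac_\Gc$, $(u_n)\in\Nc$ and $t\in\{-,c,+\}$,
\begin{equation}\label{EWin}
\|L_n^tB_nu_n-\Ss^t(\Bb_h)L_n^tu_n\|\to0.
\end{equation}
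\end{prop}

\begin{proof}
The sequences $\Bb\in\Ac_\Gc$ with this property form a closed subspace. It is an
algebra, because $\Nc$ is invariant and
\[
L_n^tB_nB_n'-SS'L_n^t=(L_n^tB_n-SL_n^t)B_n'+S(L_n^tB_n'-S'L_n^t),
\]
where $S$, $S'$ are the snapshots of $\{B_n\}$, $\{B_n'\}$. So we need only compute
$L_n^tB_n-\Ss^t(\Bb_h)L_n^t$ for the generators.
\begin{itemize}
\item For $\{P_n\}$ it is zero.
\item For $\{aI\}$ it is zero if $t=c$, and equals $R_n^\pm\varphi_n^\pm(a-a_\pm)I$ if
$t=\pm$. This tends to zero in norm by \eqref{EAdm}.
\item For $\{K\}$ it is $\varphi_nK-K\varphi_nI$ if $t=c$, and $R_n^\pm\varphi_n^\pm K$
if $t=\pm$. Both tend to zero in norm, since $P_mKP_m\to K$ in norm and, for large $n$,
$\varphi_n=1$ and $\varphi_n^\pm=0$ on $[-m,m]$.
\item For $\{W^0(b)\}$ it is $R_n^t(\varphi_n^tW^0(b)-W^0(b)\varphi_n^tI)$, and
Lemma~\ref{LComm} applies.\qedhere
\end{itemize}
\end{proof}

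\begin{prop}\label{PTight}
Every $\Ab\in\Fc_\Ac$ is tight.
\end{prop}

\begin{proof}
Take $T_0:=\{-,c,+\}\cup D$. Suppose that $h\in\Hb_\Ab$, that all $\Ss^t(\Ab_h)$ are
Fredholm, and that unit vectors $u_n$ satisfy \eqref{ESing}. After passing to a subset we
may assume that $h$ is admissible. Then $(u_n)\in\Nc$.

Let $t\in\{-,c,+\}$. By \eqref{EWin}, $\|\Ss^t(\Ab_h)L_n^tu_n\|\to0$. Also
$L_n^tu_n\wto0$, because $R_n^tu_n\wto0$ and $\varphi_nI\to I$ $*$-strongly. Since
$\Ss^t(\Ab_h)$ is invertible modulo compact operators, $\|L_n^tu_n\|\to0$. Thus
$\|P_nu_n\|\to0$ by \eqref{ECover}.

From \eqref{EMu} we get $\Ss^0(\Ab_h)Q_1=\mu Q_1$. As $\Ss^0(\Ab_h)$ is Fredholm,
$\mu\ne0$, and so $Q_nu_n=\mu^{-1}Q_nA_nu_n\to0$. This contradicts $\|u_n\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMain}]
A sequence $\Ab\in\Fc_\Ac$ is rich by Proposition~\ref{PRich}, and $\Ab$ and $\Ab^*$ are
tight by Proposition~\ref{PTight}. Proposition~\ref{PStab} gives the first assertion.

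Now let $A_n=P_nAP_n+Q_n$. If the method \eqref{EFSM} applies, then
$A_n^{-1}v=u_n+Q_nv$ converges for each $v$, and $\Ab$ is stable by the uniform
boundedness principle. If $\Ab$ is stable, then its snapshot $A=\Ss^c(\Ab_h)$ is
invertible, and $u:=A^{-1}v$ satisfies $u_n-u=A_n^{-1}(P_nv-A_nu)\to0$.
\end{proof}

\begin{rem}\label{RP}
For $t\in\{-,c,+\}$ the limits in \cite{MSS} are taken in a formally stronger sense. The
operators must belong to the algebra $\Lc(X,\Pc)$ of all $B$ with $BK,KB\in\Kc(X,\Pc)$
for every $K\in\Kc(X,\Pc)$. The convergence must be \emph{$\Pc$-strong}, that is, in norm
after multiplication by any such $K$ from either side. This implies $*$-strong
convergence. We check the converse, so that both definitions give the same sets $\Hb_\Ab$
and the same snapshots.

Let $h$ be admissible. Every bounded sequence $(P_mv_n)$ lies in $\Nc$, because
$R_n^tP_mv_n$ is supported in $[-m/n,m/n]$ for $t\in\Rb$. For $n\ge2m$ we have
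$Q_nW^0(b)P_m=-Q_nC_nP_m$. Lemma~\ref{LComm} therefore gives $\|Q_nW^0(b)P_m\|\to0$ along
$h$, hence along $\Nb$ by monotonicity. Together with the dual statement this shows that
$W^0(b)\in\Lc(X,\Pc)$. For the other generators this membership is clear, and the limits
in the first two columns of the table hold in norm after multiplication by $P_m$ from
either side. So these limits are $\Pc$-strong, and this passes to $\Ac_\Gc$. Finally, for
arbitrary $h\in\Hb_\Ab$, every infinite subset of $h$ contains an admissible one. Hence
the convergence is $\Pc$-strong along $h$ itself.
\end{rem}

\subsection{Approximation numbers and indices}\label{SAppr}

Tightness also determines the behavior of unstable sequences. With
$\coker B:=X/\im B$, the approximation numbers are defined for $k\ge0$ by
\begin{align*}
s_k^r(A)&:=\inf\{\|A-B\|:\dim\ker B\ge k\},\\
s_k^l(A)&:=\inf\{\|A-B\|:\dim\coker B\ge k\}.
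\end{align*}
A sequence $\Ab$ has the finite \emph{$\alpha$-number} $\alpha(\Ab)=k$ if
$\liminf s_k^r(A_n)=0$ and $\liminf s_{k+1}^r(A_n)>0$. The \emph{$\beta$-number} is
defined in the same way with $s^l_k$. For $h\in\Hb_\Ab$ put
\[
\alpha_h:=\sum_{t\in T}\dim\ker\Ss^t(\Ab_h),\qquad
\beta_h:=\sum_{t\in T}\dim\coker\Ss^t(\Ab_h).
\]
In the setting of Section~\ref{SAbs} we need one more condition:
\begin{enumerate}
\item[(II)] $R_n^sE_n^tv\wto0$ for all $v\in X^t$ whenever $s\ne t$.
\end{enumerate}
The operators of Section~\ref{SSnap} satisfy it. To see this, let $v,w\in C_c(\Rb)$. If
neither $s$ nor $t$ is real, then $\langle R_n^sE_n^tv,w\rangle=0$ for large $n$. If
exactly one of them is real, this number is $O(n^{-1/p}+n^{-1/q})$. If both are real,
then $R_n^sE_n^t=U_{n(s-t)}$, and the Riemann--Lebesgue lemma applies.

\begin{thm}\label{TAppr}
Assume {\upshape(I)} and {\upshape(II)}. Let $\Ab$ be rich, and let $\Ab$ and $\Ab^*$ be
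tight. In particular, $\Ab$ may be any sequence in $\Fc_\Ac$.
\begin{enumerate}
\item[(a)] If $h\in\Hb_\Ab$ and all $\Ss^t(\Ab_h)$ are Fredholm, then $\alpha_h$ and
$\beta_h$ are finite,
\[
\lim_{n\in h}s^r_{\alpha_h}(A_n)=0<\liminf_{n\in h}s^r_{\alpha_h+1}(A_n),
\]
and the same holds for $s^l$ and $\beta_h$. For large $n\in h$ the operator $A_n$ is
Fredholm, with $\ind A_n=\sum_{t\in T}\ind\Ss^t(\Ab_h)$.
\item[(b)] If all snapshots of $\Ab$ are Fredholm, then $\Ab$ has the finite $\alpha$-
and $\beta$-numbers
\[
\alpha(\Ab)=\max_{h\in\Hb_\Ab}\alpha_h,\qquad\beta(\Ab)=\max_{h\in\Hb_\Ab}\beta_h.
\]
\item[(c)] If some snapshot is not Fredholm, then
$\liminf\min\{s_k^r(A_n),s_k^l(A_n)\}=0$ for all $k$. So $\Ab$ does not have both a
finite $\alpha$-number and a finite $\beta$-number.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma_k(A):=\inf\{\|A|_Y\|:\dim Y=k\}$. We use two standard facts. Every
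$k$-dimensional subspace is the range of a projection $\Pi$ with $\|\Pi\|\le k$
(Auerbach's lemma). If $B$ has infinite dimensional kernel or non-closed range, then
$\sigma_k(B)=0$ for all $k$ (see \cite[Proposition~2.c.4]{LT}). They imply
\begin{equation}\label{ESigma}
\sigma_k(A)\le s_k^r(A)\le k\,\sigma_k(A),\qquad s_k^l(A)=s_k^r(A^*).
\end{equation}
For the inequalities take $Y\subset\ker B$ and $B=A(I-\Pi)$, respectively. For the
equality note that $\dim\ker B^*\ge k$ implies $\dim\coker B\ge k$, and that the latter
implies $s_k^r(B^*)=0$, whether or not $\im B$ is closed.

(a) All limits in Steps 1--4 are taken along $h$.

\textbf{Step 1:} \emph{$\sigma_k(A_n)\to0$ for every integer $k\le\alpha_h$.} As in
\cite{RoSi,SeSi}, we transport kernel vectors. For $j=1,\dots,k$ choose
$v_j\in\ker\Ss^{t_j}(\Ab_h)$ and $f_j\in(X^{t_j})^*$ with $f_i(v_j)=\delta_{ij}$ whenever
$t_i=t_j$. By \eqref{ETwo}, (I) and (II),
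\[
\|A_nE_n^{t_j}v_j\|\to0,\qquad f_i(R_n^{t_i}E_n^{t_j}v_j)\to\delta_{ij}\quad
\text{for all }i,j.
\]
So for large $n$ the vectors $E_n^{t_j}v_j$ are a basis of a $k$-dimensional space $Y_n$,
with uniformly bounded coordinate functionals, and $\|A_n|_{Y_n}\|\to0$.

\textbf{Step 2:} \emph{$\alpha_h<\infty$.} Choose pairs $(\tau_j,g_j)$, $j\in\Nb$, with
$\tau_j\in T_0$ and $g_j\in(X^{\tau_j})^*$, such that $\{g_j:\tau_j=t\}$ is dense in
$(X^t)^*$ for each $t\in T_0$. Any $k$ functionals vanish simultaneously at some unit
vector of a given $(k+1)$-dimensional space. If $\alpha_h=\infty$, Step~1 therefore yields
indices $n_1<n_2<\dots$ in $h$ and unit vectors $u_{n_k}$ with
\[
\|A_{n_k}u_{n_k}\|\le1/k,\qquad g_j(R_{n_k}^{\tau_j}u_{n_k})=0\quad(j\le k).
\]
These vectors satisfy \eqref{ESing}, contrary to tightness.

\textbf{Step 3:} \emph{$\liminf\sigma_{\alpha_h+1}(A_n)>0$.} Take the $f_j$ from Step~1
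with $k=\alpha_h$. If the claim fails, then along a subsequence there are unit vectors
$u_n$ with $\|A_nu_n\|\to0$ and $f_j(R_n^{t_j}u_n)=0$ for all $j$. Every weak limit of a
subsequence of $(R_n^tu_n)$ lies in $\ker\Ss^t(\Ab_h)$ by \eqref{EWeak}. It is annihilated
by the $f_j$ with $t_j=t$, so it is zero. Again \eqref{ESing} holds, which is impossible.

By \eqref{ESigma}, these three steps, applied to $\Ab$ and $\Ab^*$, prove the assertions
on $s^r$ and $s^l$.

\textbf{Step 4:} \emph{The index.} Let $\Pi_n$ be a projection of norm at most $\alpha_h$
onto the space $Y_n$ of Step~1 with $k=\alpha_h$, and put $B_n:=A_n(I-\Pi_n)$. Then
$\|A_n-B_n\|\to0$ and $Y_n\subset\ker B_n$. The lower bounds for $s^r_{\alpha_h+1}$ and
$s^l_{\beta_h+1}$ give $\dim\ker B_n=\alpha_h$ and $\dim\coker B_n\le\beta_h$ for large
$n$. Since $A_n-B_n$ has finite rank, $A_n$ is Fredholm with
$\ind A_n\ge\alpha_h-\beta_h$. The same argument for $\Ab^*$ gives the reverse inequality.

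(b) By (a) and richness, $\liminf s_k^r(A_n)=0$ if and only if $k\le\alpha_h$ for some
$h\in\Hb_\Ab$. This cannot hold for all $k$. Otherwise there are $n_1<n_2<\dots$ with
$s_k^r(A_{n_k})<1/k$, so that every $s_j^r(A_n)$ tends to zero along these indices, and a
structured subsequence contradicts (a). This proves the formula for $\alpha(\Ab)$. The
one for $\beta(\Ab)$ follows by duality.

(c) Let $S=\Ss^t(\Ab_h)$ not be Fredholm. Passing to adjoints if necessary, we have
$\sigma_k(S)=0$ for all $k$. Strong convergence is uniform on the unit sphere of a finite
dimensional space $Y\subset X^t$. Hence \eqref{ETwo} shows that $\dim E_n^tY=\dim Y$ for
large $n$ and that $\limsup_{n\in h}\|A_n|_{E_n^tY}\|\le\kappa_t^2\|S|_Y\|$. Thus
$\sigma_k(A_n)\to0$ along $h$ for all $k$.
\end{proof}

\subsection{The flip and Hankel operators}\label{SFlip}

Let $(Ju)(x):=u(-x)$. Let $\Bc$ be the closed algebra generated by $\Ac$ and $\{J\}$, and
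let $\Fc_\Bc$ consist of the sequences in $\Bc$ that satisfy \eqref{EMu}. This class
contains the finite sections of the Hankel operators $\chi_+W^0(b)\chi_-J$.

The flip exchanges opposite directions: $JE_n^t=E_n^{-t}J$ for $t\ne c$, where $+$ and $-$
are regarded as opposite. Following \cite{MSS}, we join them in pairs. Let
$\hat T:=\{c,+\}\cup[0,\infty)$. For $t\in\{c,0\}$ keep $\hat E_n^t:=E_n^t$ and
$\hat R_n^t:=R_n^t$. For the other $t\in\hat T$ put
\[
\Pi^t:=\chi_+I\quad(t=+),\qquad\Pi^t:=W^0(\chi_+)\quad(t>0),\qquad\Pi^{-t}:=I-\Pi^t,
\]
and define operators between $X\times X$ and $X$ by
\[
\hat E_n^t(v,w):=\Pi^tE_n^tv+\Pi^{-t}E_n^{-t}w,\qquad
\hat R_n^tu:=(R_n^t\Pi^tu,\ R_n^{-t}\Pi^{-t}u).
\]
We write $\hat\Ss^t$ for the resulting snapshots. Multiplying out the matrices in
\cite[Section~3.4]{MSS} shows that the snapshots $\mathsf W^*$ and $\mathsf H^{t,*}$ used
there are the limits of $\hat R_n^tA_n\hat E_n^t+(I-\hat R_n^t\hat E_n^t)$. By condition
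(I), verified below, they agree with ours.

\begin{thm}\label{TFlip}
A sequence $\Ab\in\Fc_\Bc$ is stable if and only if all of its snapshots
$\hat\Ss^t(\Ab_h)$, $t\in\hat T$, are invertible. The assertions of Theorem~\ref{TAppr}
hold for $\Ab$ with these snapshots.
\end{thm}

\begin{proof}
We check the hypotheses of Proposition~\ref{PStab} and Theorem~\ref{TAppr}. Choose $\Gc$
and $D$ as in Section~\ref{SSnap}, such that $\Gc$ contains $\{\chi_\pm I\}$ and
$\{W^0(\chi_\pm)\}$, and $\Ab$ lies in the closed algebra $\Bc_\Gc$ generated by $\Gc$ and
$\{J\}$. Let $h$ be admissible and $t\in\hat T\setminus\{c,0\}$. By the table,
$\{\Pi^t\}$ has the snapshot $I$ in direction $t$ and $0$ in direction $-t$, along all
of $\Nb$.

\textbf{Step 1:} \emph{Condition {\upshape(I)} and richness.} Let $\Bb\in\Ac_\Gc$. The
sequences $\{\Pi^{\pm t}B_n\Pi^{\mp t}\}$ have snapshot zero in both directions $t$ and
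$-t$. As the $E_n^{\pm t}$ are invertible isometries, the off-diagonal entries
$R_n^{\pm t}\Pi^{\pm t}B_n\Pi^{\mp t}E_n^{\mp t}$ of $\hat R_n^tB_n\hat E_n^t$ tend
$*$-strongly to zero. Hence
\[
\hat R_n^tB_n\hat E_n^t\to\diag\bigl(\Ss^t(\Bb_h),\Ss^{-t}(\Bb_h)\bigr).
\]
For $B_n=I$ this holds along $\Nb$, and together with $\hat E_n^t\hat R_n^t=I$ it gives
(I). Next, $\hat R_n^tJ=\hat J\hat R_n^t$ with $\hat J(v,w):=(Jw,Jv)$, so $\{J\}$ has the
snapshot $\hat J$. In the directions $c$ and $0$ its snapshot is $J$. Thus all of
$\Bc_\Gc$ is structured along $h$, and $\Ab$ is rich. In the directions $c$ and $+$ the
same computation works for $\Pc$-strong limits, so Remark~\ref{RP} remains valid.

\textbf{Step 2:} \emph{Condition {\upshape(II)}.} The snapshots of $\{\Pi^{\pm t}\}$ also
give, for $v,w\in X$ and bounded $(u_n)$,
\begin{equation}\label{EHat}
\|\hat E_n^t(v,w)-E_n^tv-E_n^{-t}w\|\to0,\qquad
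\hat R_n^tu_n-(R_n^tu_n,R_n^{-t}u_n)\wto0.
\end{equation}
So (II) follows from (II) for the unpaired directions.

\textbf{Step 3:} \emph{Tightness.} Since $D=-D$, the space $\Nc$ is invariant under $J$,
and hence under $\Bc_\Gc$. Put
\[
\hat L_n^c:=L_n^c,\qquad \hat L_n^+u:=\varphi_n\hat R_n^+u=(L_n^+u,L_n^-u).
\]
With $\hat L$ and $\hat\Ss$ in place of $L$ and $\Ss$, relation \eqref{EWin} holds in the
directions $c$ and $+$ for all of $\Ac_\Gc$, by Step~1 and Proposition~\ref{PWin}. It also
holds for $\{J\}$, because $\varphi$ is even and so $\hat L_n^cJ=J\hat L_n^c$ and
$\hat L_n^+J=\hat J\hat L_n^+$. As in Proposition~\ref{PWin}, it extends to $\Bc_\Gc$.

Take $T_0:=\{c,+\}\cup(D\cap[0,\infty))$. By \eqref{EHat}, unit vectors satisfying
\eqref{ESing} for the paired directions belong to $\Nc$. The proof of
Proposition~\ref{PTight} now applies with $\hat L_n^c$ and $\hat L_n^+$ in place of the
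three operators $L_n^t$. So $\Ab$ is tight. Since $J^*=J$, the sequence $\Ab^*$ belongs to
the algebra $\Fc_\Bc$ over $L^q$ and is tight as well.
\end{proof}

\section{Conclusions}

The proof in \cite{MSS} inverts a sequence in a quotient algebra. For this it constructs
an ideal of compact-like sequences and invokes the $\Pc$-Fredholm and lifting theory of
\cite{SeSi}. It obtains a central subalgebra from a commutator characterization of
quasi-banded convolutions, which in turn relies on \cite{MSS14}. It then applies Allan's
local principle, and uses inverse closedness to place the local inverses in the right
algebra.

Here no inverse of a sequence is constructed, so these steps disappear. Their place is
taken by the weak limit relation \eqref{EWeak}, the commutator estimate of
Lemma~\ref{LComm} and the inequality \eqref{ECover}. Beyond basic functional analysis and
Plancherel's theorem, Theorem~\ref{TMain} depends only on the Riesz--Thorin theorem and
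the boundedness of the Hilbert transform. Piecewise continuous, slowly oscillating and
uniformly continuous symbols all enter through the single condition of
Lemma~\ref{LOsc}(b). Jumps therefore need not be split off one at a time, and this is why
the result holds for $\Ac$ regardless of whether $\Ac_1=\Ac$.

The method has two limitations. It uses reflexivity, so it does not reach the cases $p=1$
and $p=\infty$ treated in \cite{MSS14}. It also argues by contradiction, and gives no
explicit bound for $\|A_n^{-1}\|$.

\begin{thebibliography}{99}

\bibitem{AT} P.~M. Anselone, M.~L. Treuden, Regular operator approximation theory,
Pacific J. Math. 120 (1985), no.~2.

\bibitem{EZ} T. Ehrhardt, Z. Zhou, Finite section method for singular integrals with
operator-valued PQC-coefficients and a flip, arXiv:1906.07722.

\bibitem{GF} I. Gohberg, I. Feldman, Convolution Equations and Projection Methods for
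Their Solution, Amer. Math. Soc., Providence, 1974.

\bibitem{KMS} A.~Yu. Karlovich, H. Mascarenhas, P.~A. Santos, Finite section method for a
Banach algebra of convolution type operators on $L^p(\Rb)$ with symbols generated by $PC$
and $SO$, Integral Equations Operator Theory 67 (2010); arXiv:0909.3821.

\bibitem{Kozak} A.~V. Kozak, A local principle in the theory of projection methods, Dokl.
Akad. Nauk SSSR 212 (1973), 1287--1289.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, Classical Banach Spaces I, Springer, Berlin,
1977.

\bibitem{LS} M. Lindner, D. Schmeckpeper, Finite sections: stability, spectral pollution
and asymptotics of condition numbers and pseudospectra, arXiv:2310.08447.

\bibitem{MSS14} H. Mascarenhas, P.~A. Santos, M. Seidel, Quasi-banded operators,
convolutions with almost periodic or quasi-continuous data, and their approximations,
J. Math. Anal. Appl. 418 (2014), 938--963.

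\bibitem{MSS} H. Mascarenhas, P.~A. Santos, M. Seidel, Approximation sequences on Banach
spaces: a rich approach, arXiv:1603.06210.

\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, Limit Operators and Their
Applications in Operator Theory, Birkh\"auser, Basel, 2004.

\bibitem{RSS} S. Roch, P.~A. Santos, B. Silbermann, A sequence algebra of finite sections,
convolution and multiplication operators on $L^p(\Rb)$, Numer. Funct. Anal. Optim. 31
(2010), 45--77.

\bibitem{RoSi} A. Rogozhin, B. Silbermann, Banach algebras of operator sequences:
approximation numbers, J. Operator Theory 57 (2007), 325--346.

\bibitem{Rudin} W. Rudin, Fourier Analysis on Groups, Interscience, New York, 1962.

\bibitem{SeSi} M. Seidel, B. Silbermann, Banach algebras of operator sequences, Oper.
Matrices 6 (2012), 385--432.

\bibitem{Si} B. Silbermann, Lokale Theorie des Reduktionsverfahrens f\"ur
Toeplitzoperatoren, Math. Nachr. 104 (1981), 137--146.

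\bibitem{ST} S. Solimini, C. Tintarev, Concentration analysis in Banach spaces,
arXiv:1502.00414.

\end{thebibliography}

\end{document}
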